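# Reputation with Public and Private Signals: How Much News Can Deterrence Withstand?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely repeated reputation games in which short-lived opponents receive exogenous signals about the incumbent's type. Suppose the stage game has a unique equilibrium payoff for the incumbent and information arrives at a rate below an explicit constant. Then a patient incumbent obtains his full commitment payoff in every equilibrium as the horizon grows, whether the signals are public or private. For simultaneous-move games with a costly commitment action and public signals, we find the exact critical rate. We then turn to the chain-store game with signals hidden from the incumbent. Under two conditions on the signal distribution, we obtain the exact threshold for full deterrence in closed form, at a fixed discount factor.

&nbsp;

Backward induction says that a chain store cannot deter entry (Selten, 1978). A small chance that it is tough reverses this conclusion (Kreps and Wilson, 1982; Milgrom and Roberts, 1982), and Fudenberg and Levine (1989) extended the reversal to general stage games. In these models, opponents learn only from the incumbent's actions. If they also receive news about his type, a normal incumbent's reputation wears away. How much of the theory survives?

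Two partial answers are known. Wiseman (2009) and Hu (2014) give payoff guarantees for infinitely repeated games. Their guarantees discount the commitment payoff by an amount that grows with the informativeness of the news. Dilmé and Kolb (2026) solve the finite-horizon chain-store game with i.i.d. public signals and find that weak news causes no loss at all. Their method relies on that particular game and on a public belief that serves as the state. They leave open the case in which the incumbent does not see the signals.

Our first result shows that the absence of any loss is general. Take any finite stage game, simultaneous or sequential, in which the incumbent has a unique equilibrium payoff and gains from commitment. A linear program defines a number $C_0>0$. If information arrives at a rate $D<C_0$, a patient incumbent plays the commitment action and earns at least the commitment payoff in every one of roughly the first $(1-D/C_0)T$ of $T$ periods, with probability tending to one. This holds in all equilibria. The signals may be serially correlated, and they may be public, shared among the opponents, or dispersed across them.

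Our second result identifies the exact critical rate $C$ for public signals in every such simultaneous-move game with a costly commitment action. We call it the *capacity* of the game. Below capacity, the commitment outcome survives every signal process. Above capacity, some signal process holds an incumbent with a small prior reputation to approximately his static payoff.

Our third result concerns the chain-store game with signals seen only by the entrants. The incumbent must now infer his own reputation from entry decisions, so the state is a distribution over beliefs. Even so, under two conditions on the signal, there is full deterrence in all equilibria of long games if and only if
$$x\le v\,\frac{\delta-\bar\phi^{\,\eta}}{1-\delta},\qquad\text{where }\eta>0\text{ solves }\ \delta\,\mathbb E_L\big[(f_L/f_H)^{\eta}\big]=1 .$$
Here $x$ is the cost of fighting, $v$ is the monopoly profit, $\delta$ is the discount factor, $\bar\phi$ is the probability of a fight that makes an entrant indifferent, and $f_L,f_H$ are the signal densities. This threshold is strictly lower than the one for public signals. Unlike that one, it is monotone in the Blackwell order.

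The three results share a mechanism. With a finite horizon, an incumbent who has revealed his type earns only the static payoff. He is therefore willing to reveal it only when his reputation is nearly worthless. But each time he is willing to reveal it and does not, his reputation jumps. An exponential moment of the odds against toughness lets us weigh these jumps against the news without computing equilibrium beliefs.

**Related literature.** The closest papers are Wiseman (2009), Hu (2014), and Dilmé and Kolb (2026); Section 4.1 compares the results. Charging each surprise to a log-likelihood budget goes back to Fudenberg and Levine (1989) and Gossner (2011). We take from Dilmé and Kolb the representation of the chain store's value by the time until the next entry. We also use promised utilities as in Abreu, Pearce, and Stacchetti (1990), the exponential martingale of Wald (1944), and a comparison function of a kind used for travelling waves (Diekmann, 1978). Cripps, Mailath, and Samuelson (2007) and Cisternas and Kolb (2020) study players who are unsure of their reputations because their *actions* are privately monitored.

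## 1 Model

An incumbent meets a new opponent in each period $t\in\{0,\dots,T-1\}$. The opponent chooses $b$ and the incumbent chooses $a$, each from a finite set. Moves are either *simultaneous* or *sequential*. In the latter case the incumbent sees $b$ first, and his action set may depend on it. Both actions then become public.

A stage strategy $\alpha$ of the incumbent is a mixed action, or one mixed action for each $b$ if moves are sequential. Let $BR(\alpha)$ be the opponent's set of mixed best replies. Her payoff depends only on $(a,b)$.

The incumbent is tough ($H$) with probability $\phi_0\in(0,1)$ and normal ($L$) otherwise. The tough type always uses a fixed pure stage strategy $a^*$. The normal type maximizes $\mathbb E\sum_t\delta^tu(a_t,b_t)$, with $\delta\in(0,1)$. Write $U:=\max|u|$, and write $u(a^*,b)$ for his payoff from following $a^*$ against $b$.

**Assumption 1.** All Nash equilibria of the stage game (subgame-perfect ones, if moves are sequential) give the incumbent the same payoff, which we normalize to $0$.

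This holds for generic sequential games and for all simultaneous games with a unique equilibrium.

**Signals.** An *information structure* consists of a random element $\omega$ of a standard Borel space, with law $\mathbb P_\theta$ under type $\theta$, and two signals for each period, both measurable functions of $\omega$. One signal is public. The other is seen only by that period's opponent, and it may include her predecessors' private signals. The structure is *public* if the private signals are constant. We assume that $\Lambda:=d\mathbb P_L/d\mathbb P_H$ exists.

**Definition 1.1.** For $D\ge0$ and $\eta_0>0$, an information structure is *$(D,\eta_0)$-bounded* if $\mathbb E_L[\Lambda^{\eta_0}]\le e^{\eta_0DT}$.

This restricts the total amount of information, measured by a Rényi divergence, and places no restriction on its timing. By Jensen's inequality, the bound also holds at all orders $\eta\in(0,\eta_0)$. For example, consider i.i.d. signals with $D_{KL}(F_L\|F_H)<D$ whose likelihood ratio $f_L/f_H$ has a finite positive moment under $L$. They are $(D,\eta_0)$-bounded for some $\eta_0$ that does not depend on $T$.

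### 1.1 Strategies and equilibrium

A public history $h$ lists the actions and public signals to date. The incumbent conditions on $h$. An opponent conditions on $h$ and her private signal.

An *equilibrium* is a perfect Bayesian equilibrium: strategies are sequentially rational, and beliefs are updated by Bayes' rule from every history wherever it applies. A player's action conveys nothing that the player does not know. After a departure from $a^*$, opponents are permanently certain that the incumbent is normal. We write $V(h)$ for the normal type's continuation value.

### 1.2 The commitment outcome

Let $q(\alpha,b)$ be the probability that $\alpha$ agrees with $a^*$ when the opponent plays $b$. Define
$$I(b):=\min\{-\log q(\alpha,b): b\in BR(\alpha)\},\qquad u^*:=\min\{u(a^*,b):I(b)=0\},$$
where $\min\emptyset=\infty$. Thus $I(b)$ is the least surprise that $a^*$ can cause an opponent who chose $b$, and $u^*$ is the commitment payoff of Fudenberg and Levine (1989). We assume throughout that $u^*>0$.

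**Definition 1.2.** The commitment outcome is *robust at rate $D$* in a class of information structures if there is $\rho\in(0,1)$ with the following property. For every $\eta_0>0$ there is $\bar\delta<1$ such that, for all $\delta>\bar\delta$ and all $\phi_0$,
$$\Pr\big(\text{the incumbent follows }a^*\text{ and earns at least }u^*\text{ in every period }t<\rho T\ \big|\ L\big)\to1$$
as $T\to\infty$, uniformly over the $(D,\eta_0)$-bounded structures in the class and their equilibria.

Robustness implies that the incumbent's payoff is asymptotically at least $u^*/(1-\delta)$. Note that $\bar\delta$ does not depend on the prior.

## 2 Equilibrium analysis

Fix an equilibrium. Let $\mathbb P^*$ be the law of play when the type is $L$, opponents follow their strategies, and the incumbent always follows $a^*$. Statements about histories without a departure are meant $\mathbb P^*$-almost surely.

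### 2.1 Continuation values

For such a history $h$, let $m(h)$ be the product of the probabilities with which the normal type followed $a^*$ along $h$. With $\pi_0:=\phi_0/(1-\phi_0)$, an observer who knew both $h$ and $\omega$ would put odds $m(h)\Lambda/\pi_0$ against toughness. For $\eta>0$, the incumbent's estimate of the $\eta$-th power of these odds is
$$X(h):=\big(m(h)/\pi_0\big)^{\eta}\,\mathbb E^*[\Lambda^\eta\mid h].$$
Let $V_n^*:=u^*(1-\delta^n)/(1-\delta)$.

**Lemma 2.1.** *After a departure from $a^*$, the continuation value is $0$. At a history without a departure and with $n$ periods remaining, $V(h)\ge V_n^*-nK_0X(h)$, where $K_0$ depends only on $\eta$ and the stage game.*

A *decision* is a history $h$ with $m(h)>0$, together with an action $b$ of positive probability at $h$ if moves are sequential. We attach three numbers to a decision:

- $J$, minus the log of the probability that the normal type follows $a^*$;
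- $\bar u$, his expected stage payoff from following $a^*$;
- $w$, his expected continuation value after following $a^*$.

If $J>0$, some departure is optimal, and by Lemma 2.1 it yields at most $U$. Also, whatever her private signal, the opponent best responds to a mixture of $a^*$ and the normal type's stage strategy. Hence
$$J>0\ \Longrightarrow\ \delta w\le 2U,\qquad\text{and}\qquad J\ge I(b)\ \text{ for every } b\text{ played at the decision}.\tag{1}$$

### 2.2 A sufficient condition for robustness

**Definition 2.1.** Let $d>0$. A *$d$-certificate* for a class of information structures is a convex Lipschitz function $g:\mathbb R\to\mathbb R$ with two properties. First, $g(y)=-\lambda y$ for all large $y$, where $\lambda u^*\ge d$. Second,
$$J+g(\delta w)-g(\bar u+\delta w)\ge d\tag{2}$$
at every decision with $J<\infty$, for every structure in the class, every $(\delta,\phi_0,T)$, and every equilibrium.

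Condition (2) says that, after adjusting for changes in promised value, the incumbent gains at least $d$ units of log-odds per period.

**Proposition 2.1.** *If a class has a $d$-certificate and $D<d$, the commitment outcome is robust at rate $D$ in that class. Any positive $\rho<1-D/d$ can be used, and the convergence is exponentially fast in $T$.*

The proof shows that, for any $d_1<d$, the incumbent's shortfall from $V_n^*$ is at most a constant times $e^{-\eta d_1n}X(h)$. This bound is linear in $X$, and so it is preserved when signals or actions split his beliefs. That is why the timing and privacy of the signals do not matter.

## 3 Long-horizon limit

### 3.1 General games and arbitrary signals

Define
$$C_0:=\min\Big\{\sum_bp_bI(b):\ \sum_bp_b\,u(a^*,b)\le0\Big\},$$
where $p$ ranges over distributions on $\{b:I(b)<\infty\}$. This is the least average surprise with which opponents can hold a mimicking incumbent to his static payoff. Since $u^*>0$, we have $C_0\in(0,\infty]$.

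**Proposition 3.1.** *If $D<C_0$, the commitment outcome is robust at rate $D$ in the class of all information structures. Any positive $\rho<1-D/C_0$ can be used.*

In the chain-store game, the incumbent earns $v>0$ if the entrant stays out, $-x<0$ if he fights entry, and $0$ if he acquiesces. The tough type fights. The entrant prefers to enter if the probability of a fight is below $\bar\phi\in(0,1)$, and to stay out if it is above. Writing $\Delta:=-\log\bar\phi$, we have $u^*=v$ and
$$C_0=\frac{v}{v+x}\,\Delta .$$
Corollary 3.2 shows that this constant cannot be improved for any $(v,x,\bar\phi)$.

### 3.2 The exact capacity with public signals

In this subsection moves are simultaneous, and commitment is costly in the following sense.

**Assumption 2.** For every $\alpha$ and every $\beta\in BR(\alpha)$, the action $a^*$ is not a best reply to $\beta$.

The program defining $C_0$ ignores the incumbent's incentives. We now add them. A *play* is a triple $(\alpha,\beta,W)$ with $\alpha(a^*)>0$, $\beta\in BR(\alpha)$, and $W\in\mathbb R$, such that
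$$V:=u(a^*,\beta)+W\ \ge\ u(a,\beta)\quad\text{for all }a\ne a^*,\ \text{with equality if }\alpha(a)>0 .$$
Here $W$ is the reward promised for playing $a^*$. The play has *value* $V$ and *cost* $J:=-\log\alpha(a^*)$.

A *scheme* is a stationary Markov chain on finitely many plays that keeps its promises: its transition probabilities satisfy $\sum_jP_{ij}V_j=W_i$ for all $i$. Its cost is the stationary mean of $J$. The *capacity* $C$ is the infimum of the costs of all schemes. It depends only on the stage game and $a^*$.

In any scheme, $V$ and $W$ have the same mean, so $u(a^*,\beta)$ has mean zero. Therefore $C\ge C_0$. The proof of the next result shows that schemes exist, so $C<\infty$.

**Proposition 3.2.** *Suppose moves are simultaneous and Assumption 2 holds.*

*(a) If $D<C$, the commitment outcome is robust at rate $D$ in the class of public information structures. Any positive $\rho<1-D/C$ can be used.*

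*(b) If $D>C$, it is not. There are $\eta_0>0$, $\bar\delta<1$, and $\underline\phi>0$ with the following property. For all $\delta>\bar\delta$, all $\phi_0<\underline\phi$, and all large $T$, some $(D,\eta_0)$-bounded public structure has an equilibrium in which the normal type's total payoff is at most $U$.*

Thus the worst-case normalized payoff jumps at $D=C$, from at least $u^*$ to at most $(1-\delta)U$.

**Example 3.1.** In the product-choice game, high effort $a^*$ pays $v$ if the buyer trusts and $-x$ otherwise. Low effort pays $v+y$ and $0$, where $v,x,y>0$. The buyer trusts if the probability of high effort exceeds $\bar\phi$. Consider the two plays $(\alpha(a^*)=\bar\phi,\ \text{no trust},\ W=x)$ and $(a^*,\ \text{trust},\ W=\max\{x,y\})$. Both promises lie between the two values, so these plays form a scheme. It puts weight $v/(v+x)$ on the first play. Hence $C=C_0=\Delta v/(v+x)$.

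### 3.3 The chain-store game with private signals

We now fix $\delta$ and consider the sequential chain-store game with $x<\delta v/(1-\delta)$. After each period a signal $s$ is drawn independently from the positive density $f_\theta$. All later entrants observe it and the incumbent does not. There are no public signals. Let $\ell:=\log(f_H(s)/f_L(s))$ and $M(\xi):=\mathbb E_L[e^{-\xi\ell}]$. We maintain the following.

**Assumption 3.** Under $L$, the law of $\ell$ is atomless with support $\mathbb R$, and $\delta M(\eta)=1$ for some $\eta>0$.

The root is unique, and in this subsection $\eta$ denotes it. Define
$$x^*:=v\,\frac{\delta-\bar\phi^{\,\eta}}{1-\delta}.$$
There is *asymptotic full deterrence* if, for every $\phi_0$ and $t$, the probability under $L$ of entry by date $t$ tends to zero as $T\to\infty$, uniformly over equilibria.

Private signals raise an issue about off-path beliefs. The incumbent could be induced to fight a surprise entry by reading it as evidence that the news has been very *favorable* to him. To exclude this, call an equilibrium *regular* if entry has positive probability at every history with $t\ge1$, no past acquiescence, and $m(h)>0$. His inferences from entry at those histories then follow from Bayes' rule.

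For the converse we use two conditions on the signal. The first says that one fight outweighs one period of bad news. The second says that the news is dispersed relative to its drift.

**Assumption 4.** (i) $M$ is finite near $\eta$, and $M'(\eta)/M(\eta)<\Delta$. (ii) For all $y\in\mathbb R$, we have $\delta\,\mathbb E_L[e^{-\eta\ell}\mid\ell<y]>\mathbb E_L[e^{-\eta\ell}\mid\ell>y]$.

Since $\log M$ is convex and $M(0)=1$, part (i) gives $\bar\phi^{\,\eta}<\delta$, so that $x^*>0$.

**Proposition 3.3.**

*(a) If $x\le x^*$, there is asymptotic full deterrence.*

*(b) A regular equilibrium exists for every $T$ and $\phi_0$.*

*(c) Suppose Assumption 4 holds and $x>x^*$. There is $\underline\phi>0$ such that, for all $\phi_0<\underline\phi$ and all $T$, the first entrant enters for sure in every regular equilibrium, and the normal incumbent's payoff is $0$. If only Assumption 4(i) holds, the same is true when $x>x^*+v\bar\phi^{\,\eta}$.*

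*In particular, under Assumption 4, there is asymptotic full deterrence if and only if $x\le x^*$.*

To see why the threshold has a closed form, compare the two models at low reputations. With public signals, the incumbent tailors his fighting probability to the belief. A fight restores the same reputation however far the news has pushed it down, and so the threshold depends on the overshoot of a random walk. With private signals he cannot tailor. Entrants who almost surely face a normal type respond to their signals only if he fights with probability close to $\bar\phi$. Each fight then adds about $\Delta$ to the log-odds, whatever the news has been.

Dilmé and Kolb (2026, Proposition 3.2) show that, with public signals satisfying their Assumption 1, there is asymptotic full deterrence if and only if $x\le\bar x:=v(\delta-\mathbb E_L[\delta^{\hat\tau}])/(1-\delta)$. Here $\hat\tau$ is the first $t$ with $\Delta+\ell_1+\dots+\ell_t\le0$.

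**Corollary 3.1.** *We have $x^*<\bar x$. Among signals satisfying Assumption 3, a Blackwell-more-informative signal has a weakly lower $x^*$.*

Under Assumption 4, therefore, whenever $x\in(x^*,\bar x]$, merely hiding the news from the incumbent replaces full deterrence with immediate entry in every regular equilibrium at low priors.

Now let $D_{KL}:=-\mathbb E_L[\ell]$.

**Corollary 3.2.** *Suppose $\ell$ is atomless with full support, $M$ is finite at some positive point, $D_{KL}<\Delta$, and*
$$\inf_y\big(\mathbb E_L[\ell\mid\ell>y]-\mathbb E_L[\ell\mid\ell<y]\big)>D_{KL}.\tag{3}$$
*Then Assumptions 3 and 4 hold for all $\delta$ close to $1$, and $x^*\to v(\Delta/D_{KL}-1)$ as $\delta\to1$. Such signals exist for every value of $D_{KL}$ in $(0,\Delta)$. Consequently, in the chain-store game the commitment outcome is not robust, in the class of all information structures, at any rate $D>C_0$.*

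**Example 3.2.** With normal signals, $\ell\sim N(-D,2D)$ under $L$, where $D=D_{KL}$. Then $\eta$ solves $D\eta(1+\eta)=-\log\delta$, and Assumption 4(i) reads $D(1+2\eta)<\Delta$.

The log of the ratio of the two conditional expectations in Assumption 4(ii) is the increment of $\log(\Phi/(1-\Phi))$ over an interval of length $\eta\sqrt{2D}$, where $\Phi$ is the standard normal distribution function. Comparing a square with its inscribed disk gives $(2\Phi(y)-1)^2\ge1-e^{-y^2/2}$, so that function has slope at least $\sqrt{8/\pi}$. Hence (ii) holds if $D(1+\eta)^2<16/\pi$.

The numerical example of Dilmé and Kolb has $(D,\bar\phi,\delta,v)=(2/9,\,1/2,\,0.95,\,1)$. Both conditions hold there, with $\eta\approx0.193$ and $x^*\approx1.51$.

## 4 Discussion

### 4.1 Relationship to Wiseman (2009), Hu (2014), and Dilmé and Kolb (2026)

With chain-store payoffs, Hu's guarantee converges to $\max\{0,\,v(1-D_{KL}/C_0)\}$ as $\delta\to1$ (see Dilmé and Kolb, 2026, Section 3.3). It is positive exactly when $D_{KL}<C_0$, and it is always below $v$. Dilmé and Kolb show that the same inequality gives full deterrence in the finite-horizon chain-store game with i.i.d. public signals. Proposition 3.1 establishes the full commitment outcome for general stage games and general information structures.

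Dilmé and Kolb's exact condition is weaker than $D_{KL}<C_0$ because of an overshoot term. Proposition 3.3 and Corollary 3.2 show that, under (3), this term disappears when the incumbent cannot see the news.

Our results do not subsume these papers. Wiseman and Hu cover infinite horizons, and Hu allows imperfect monitoring and many commitment types. Dilmé and Kolb need no exponential moment, and they obtain a generically unique outcome.

### 4.2 Modeling choices

The finite horizon and Assumption 1 fix the value of a revealed normal type, which gives the first part of (1). That step fails if revelation can be rewarded, as it can with an infinite horizon. It also fails if departures do not reveal the type, as with a tough type who mixes.

Proposition 3.2 is a statement about all public signal processes of a given rate. The process used in part (b) is tailored to the parameters, including the horizon, and a particular process may be harmless at rates above $C$.

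We have not determined the exact critical rate for general games with private signals or sequential moves, where $C_0$ is a lower bound. Nor have we determined the exact private-signal threshold when Assumption 3 or 4 fails.

## Appendix A. Proofs

### Proof of Lemma 2.1

After a departure, each opponent best responds to the normal type's stage strategy, which depends only on the public history. If all later values are $0$, the incumbent also plays myopically. His stage strategy and the distribution he assigns to her action then form a stage equilibrium. The first claim follows by backward induction from Assumption 1.

Let $\mathbb P^H$ be the law of $\omega$ and play under the tough type, so that $d\mathbb P^*/d\mathbb P^H=\Lambda$. Consider an opponent who moves at $h$ or at a later history $h'$ without a departure, and let $\mathcal G$ be her information. Her odds against toughness are $o=m(h')\mathbb E^H[\Lambda\mid\mathcal G]/\pi_0$. By Jensen's inequality,
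$$\mathbb E^*[\Lambda^\eta\mid\mathcal G]=\frac{\mathbb E^H[\Lambda^{1+\eta}\mid\mathcal G]}{\mathbb E^H[\Lambda\mid\mathcal G]}\ge\mathbb E^H[\Lambda\mid\mathcal G]^\eta .$$
Since $m(h')\le m(h)$, we get $\mathbb E^*[o^\eta\mid h]\le X(h)$.

By finiteness, there is $o_0>0$ such that she plays a best reply to $a^*$ whenever $o<o_0$. In that case $a^*$ earns at least $u^*$. By Markov's inequality, always following $a^*$ earns at least $V_n^*-2Un\,o_0^{-\eta}X(h)$. ∎

### Proof of Proposition 2.1

**Part 1: Constants.** Fix $d_1$ with $D/(1-\rho)<d_1<d$, and let $\gamma$ be a Lipschitz constant of $g$. Choose $\bar w>4U$ such that $g(y)=-\lambda y$ for $y\ge\bar w/2-U$. Choose $\varepsilon\in(0,1/2)$ with $\varepsilon(\lambda u^*+d+\gamma U)\le(d-d_1)/2$.

Set $\eta:=(1-\delta)/(\lambda u^*)$, and take $\delta$ so close to $1$ that
$$\delta\ge\tfrac12,\qquad\eta\le\eta_0,\qquad(1-\delta)|g(0)|\le\tfrac{d-d_1}2,\qquad\eta\lambda\bar w\le\tfrac\varepsilon2 .$$
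Choose $n_0$ with $\delta^{n_0}\le\varepsilon/2$, and define
$$\Gamma_n(y):=1-\delta^n+\eta g(y).$$
This function is convex and decreasing. For $n\ge n_0$ we have
$$V_n^*>\bar w,\qquad\Gamma_n(V_n^*)=0,\qquad\Gamma_n(y)\ge1-\varepsilon\ \text{ for }y\le\bar w.\tag{4}$$

**Part 2: A one-period inequality.** Consider a decision with $n>n_0$ periods remaining, including the current one. If $J=\infty$, then $m=0$ after $a^*$. Lemma 2.1 then gives $w\ge V^*_{n-1}>\bar w$, which contradicts (1). So $J<\infty$, and $a^*$ is optimal. We claim that
$$\Gamma_n(\bar u+\delta w)\le e^{\eta(J-d_1)}\,\Gamma_{n-1}(w)^+ .\tag{5}$$

Suppose $w\ge\bar w$. By (1), $J=0$ and $\bar u\ge u^*$. Both arguments lie where $g$ is linear, so $\Gamma_n(\bar u+\delta w)\le\delta\Gamma_{n-1}(w)$. Since $\delta=1-\eta\lambda u^*\le e^{-\eta d_1}$, (5) follows.

Suppose $w<\bar w$. By the Lipschitz bound, (2) remains true with $J':=\min\{J,d+\gamma U\}$ in place of $J$. Put $\xi:=\lambda u^*+J'-d_1$, which lies in $(0,\lambda u^*+d+\gamma U]$. Convexity gives $g(\delta w)\le\delta g(w)+(1-\delta)g(0)$. Therefore
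$$\begin{aligned}\Gamma_n(\bar u+\delta w)&\le\delta\Gamma_{n-1}(w)+\eta\big[\xi-(d-d_1)+(1-\delta)g(0)\big]\\&\le\delta\Gamma_{n-1}(w)+\eta\xi(1-\varepsilon)\\&\le(\delta+\eta\xi)\,\Gamma_{n-1}(w),\end{aligned}$$
where the last step uses (4). Since $\delta+\eta\xi=1+\eta(J'-d_1)\le e^{\eta(J-d_1)}$, (5) follows.

**Part 3: Induction.** We show that, at histories with $n\ge n_0$ periods remaining,
$$\Gamma_n(V(h))\le Ke^{-\eta d_1n}X(h),\tag{6}$$
where $K$ does not depend on $T$, $\phi_0$, the information structure, or the equilibrium.

For $n=n_0$, such a $K$ exists by Lemma 2.1, (4), and the Lipschitz bound. Let $n>n_0$. If $m(h)=0$, then $V(h)\ge V_n^*$ and (6) holds. Otherwise, let $h'$ be the next history. At each decision at $h$, Jensen's inequality and the induction hypothesis give
$$\Gamma_{n-1}(w)^+\le Ke^{-\eta d_1(n-1)}\,\mathbb E^*[X(h')\mid\text{decision}].\tag{7}$$
We have $V(h)=\mathbb E^*[\bar u+\delta w\mid h]$. Since $m(h')=e^{-J}m(h)$, we also have $X(h)=\mathbb E^*[e^{\eta J}X(h')\mid h]$. Convexity of $\Gamma_n$, (5), and (7) now give (6).

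**Part 4: Conclusion.** Let $T$ be large and $t<\rho T$. If $J>0$ in period $t$, then $w<\bar w$, so the left side of (7) is at least $1/2$. Also $\mathbb E^*[X(h')]\le\pi_0^{-\eta}e^{\eta DT}$. Hence
$$\mathbb P^*(J>0\text{ in period }t)\le2K\pi_0^{-\eta}\,e^{\eta(DT-d_1(T-t-1))}.$$
Because $d_1(1-\rho)>D$, the sum over $t<\rho T$ is exponentially small in $T$. On the event that $J=0$ in all these periods, the equilibrium law of play in them under $L$ agrees with $\mathbb P^*$. By (1), each stage payoff on that event is at least $u^*$. ∎

### Proof of Proposition 3.1

Choose $d$ with $D/(1-\rho)<d<C_0$. By linear programming duality, there is $\lambda\ge0$ with $I(b)+\lambda u(a^*,b)\ge d$ for all $b$. Taking the $b$ that defines $u^*$ gives $\lambda u^*\ge d$. By (1), $J+\lambda\bar u\ge d$ at every decision. Thus $g(y)=-\lambda y$ is a $d$-certificate, and Proposition 2.1 applies. ∎

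### Proof of Proposition 3.2

**Part 1: Two special plays.** By Assumption 2 and compactness of the range of $BR$, there is $\underline W>0$ such that $W\ge\underline W$ in every play. Call a play *pure* if $\alpha=a^*$. Pure plays have $V\ge W+u^*$. All other plays have $V\le U$ and $W<\overline W:=2U+1$.

Consider a Nash equilibrium of the stage game in which the incumbent's choice is replaced by $a^*$ with probability $\epsilon$. The resulting action distributions form a play with $V=\max_au(a,\beta)$. As $\epsilon\to0$, limit points are stage equilibria, so $V\to0$. Fix such a play, indexed by $0$, with $V_0<\underline W$.

Let play $1$ be $(a^*,b^*,\overline W)$, where $b^*\in BR(a^*)$ attains $u^*$. Both promises lie in $(V_0,V_1)$, so these two plays form a scheme.

**Part 2: Proof of (a).** Let $0<d<C$ and $\lambda:=d/u^*$. We construct $g$ such that
$$J+g(W)-g(V)\ge d\quad\text{for every play}.\tag{8}$$
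Take a finite set of plays that includes plays $0$ and $1$. Minimize $\sum_{i,j}p_{ij}J_i$ over probability vectors $(p_{ij})$, subject to
$$\sum_jp_{ij}=\sum_jp_{ji}\quad\text{and}\quad\sum_jp_{ij}(V_j-W_i)=0\qquad\text{for all }i.$$
The program is feasible, and each feasible point defines a scheme, so its value exceeds $d$. By duality, there are numbers $y_i,s_i$ with
$$J_i+y_j-y_i-s_i(V_j-W_i)\ge d\qquad\text{for all }i,j.$$
Define the convex function $g(V):=\max_i\{y_i-J_i+d+s_i(V-W_i)\}$. Then $g(V_j)\le y_j$ and $g(W_i)\ge y_i-J_i+d$. So (8) holds on the finite set.

Play $1$ shows that all slopes of $g$ to the left of $\overline W$ are at most $-\lambda$. Play $0$ then gives $g(V_0)-g(\underline W)\le g(V_0)-g(W_0)\le J_0$. So all slopes to the right of $\underline W$ are at least $-\gamma$, where $\gamma:=J_0/(\underline W-V_0)$.

Redefine $g$ to be affine on each side of $[\underline W,\overline W]$. On the left, use its right derivative at $\underline W$, which can only lower $g$. On the right, use the slope $-\lambda$. Add a constant so that $g(\overline W)=-\lambda\overline W$. The new function is convex with slopes in $[-\gamma,-\lambda]$. It satisfies (8) for the non-pure plays in the finite set. It satisfies (8) for all pure plays because $\lambda u^*=d$.

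Convex functions with these slope bounds that equal $-\lambda y$ for $y\ge\overline W$ form a compact set under pointwise convergence. By the finite intersection property, one of them satisfies (8) for all plays.

With public signals, consider a decision with $J<\infty$. Let $\alpha$ be the opponent's forecast and $\beta$ her mixed action. By Lemma 2.1 and the incumbent's optimality, $(\alpha,\beta,\delta w)$ is a play, and its cost is at most $J$. So $g$ is a $d$-certificate, and Proposition 2.1 gives (a).

**Part 3: Continuation games for (b).** Fix a scheme with cost below $D$. By passing to a recurrent class, we may assume it is irreducible. It contains a non-pure play, since $V$ and $W$ have the same mean.

Games without signals are finite, so they have equilibria. We use two of them. First, apply (a) to the game without signals. For $\delta$ close to $1$ and any $\phi_0$, there is $n_0$ such that its equilibrium values with prior $\phi_0$ and at least $n_0$ periods exceed $\max_iW_i/\delta$. Fix such an equilibrium for each length and call it *high*.

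Second, for fixed $n$, the equilibrium values of the $n$-period game without signals tend to $0$ with the prior. We show this by induction on $n$. The probability that the normal type first plays $a^*$ must tend to zero. Otherwise, along a subsequence, the posterior and hence $w$ would tend to zero, contradicting $\delta w\ge\underline W$. His value is therefore the stage payoff from a departure. By Assumption 2, limit points of first-period play are stage equilibria, so this value tends to $0$.

We may thus fix $\chi\in(0,1)$ and an equilibrium of the $n_0$-period game with prior odds $\chi\pi_0$ whose value is below $\underline W$. Call it *low*.

**Part 4: Proof of (b).** Let $\phi_0<\min_i\alpha_i(a^*)$, and start at a non-pure play. In state $i$, the opponent plays $\beta_i$ and the normal type plays $(\alpha_i-\phi_0a^*)/(1-\phi_0)$. Let $q_i$ be the probability that he plays $a^*$.

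A public signal then names the next state, or names *high* or *low*, after which signals cease. Its law under $L$ is as follows.

- If more than $n_0$ periods remain, it mixes the scheme's transition $P_{i\cdot}$ with *high*.
- If exactly $n_0$ periods remain, it mixes *high* and *low*.

In either case, choose the weights so that the mean continuation value is $W_i/\delta$, where state $j$ is valued at $V_j$. Part 3 makes this possible.

Under $H$, multiply the probability of *low* by $\chi q_i$ and all other probabilities by $q_i$. Put the remaining mass on a signal that reveals $H$ and ends the signal process. After that signal, or after a departure, use any continuation equilibrium.

Playing $a^*$ divides the odds of toughness by $q_i$. The signal returns them to $\pi_0$, or to $\chi\pi_0$ after *low*. Thus the forecast in state $i$ is $\alpha_i$. By the definition of a play, all incentive constraints hold and the value in state $i$ is $V_i$. The initial value is at most $U$.

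It remains to bound the information. Choose $\epsilon>0$ such that the cost of the scheme plus $\epsilon$ is below $D$. For small $\phi_0$ we have $-\log q_i\le J_i+\epsilon$. Under $L$, the state follows the scheme's chain $(i_t)$ until it is stopped, so
$$\mathbb E_L[\Lambda^\eta]\le\chi^{-\eta}\,\mathbb E\exp\Big(\eta\sum_{t<T}(J_{i_t}+\epsilon)\Big)\le K_\eta\,\chi^{-\eta}\,r(\eta)^T .$$
Here $r(\eta)$ is the Perron root of the matrix $(e^{\eta(J_i+\epsilon)}P_{ij})$, and $K_\eta$ does not depend on $T$. We have $r(0)=1$, and $r'(0)$ is the stationary mean of $J+\epsilon$. So $r(\eta_0)<e^{\eta_0D}$ for some $\eta_0>0$ that does not depend on $\delta$ or $\phi_0$. The structure is $(D,\eta_0)$-bounded for all large $T$. ∎

### Proof of Proposition 3.3

**Part 0: Preliminaries.** Suppose the normal type fights with probability $q$. An entrant with log-odds $z$ of toughness prefers to enter if $(1-\bar\phi)e^z<\bar\phi-q$. So nobody enters if $q\ge\bar\phi$. Otherwise she enters below the cutoff $z^\dagger$ given by
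$$\bar\phi=q+(1-\bar\phi)e^{z^\dagger}.\tag{9}$$
Whenever entry has positive probability, $q<1$, and so the incumbent's value conditional on entry is $0$.

A *node* is a public history without acquiescence that ends in a fight, and whose entry decisions after date $0$ have positive probability when the incumbent always fights. Fix a node with $n$ periods remaining, and let $q$ be the normal type's probability of its last fight. Expectations below are under $L$ and conditional on the node.

Let $Z$ be the entrants' log-odds just after the fight, with $Z=\infty$ if $q=0$. Let $Z_k:=Z+\ell_1+\dots+\ell_k$, where the $\ell_i$ are the subsequent signals' log-likelihood ratios. They are independent of $Z$. Let $\tau$ be the number of periods until the next entry, with $\tau=n+1$ if there is none.

Write $q_k$ and $z_k^\dagger$ for the fighting probability and the cutoff $k$ periods later, absent earlier entry. If $k\le n$ and $\Pr(\tau=k)>0$, a fight at that date leads to the node's *$k$-th child*. There the log-odds are distributed as $Z_k-\log q_k$ given $\tau=k$.

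The discounted continuation value at the node is $v(\delta-\mathbb E\delta^\tau)/(1-\delta)$. Put $R:=\delta-(1-\delta)x/v\in(0,\delta)$. Comparing the continuation value with $x$ gives
$$\mathbb E\delta^\tau\ge R\ \text{ if }q<1,\qquad\qquad\mathbb E\delta^\tau\le R\ \text{ if }q>0.\tag{10}$$
Note that $x\le x^*$ if and only if $R\ge\bar\phi^{\,\eta}$.

**Part 1: Proof of (a).** Let $\kappa_n$ be the infimum of $\mathbb Ee^{-\eta Z}$ over all nodes with $q<1$ and $n$ periods remaining, across all priors, horizons, and equilibria. At such a node, put $A_k:=\mathbb E[e^{-\eta Z_k}\mid\tau=k]$ for each child $k$. Then $A_k^{1/\eta}\ge e^{-z_k^\dagger}$ and $q_kA_k^{1/\eta}\ge\kappa_{n-k}^{1/\eta}$. By (9),
$$\bar\phi\,A_k^{1/\eta}\ge\kappa_{n-k}^{1/\eta}+1-\bar\phi .$$
The process $\delta^ke^{-\eta Z_k}$ is a nonnegative martingale, so $\mathbb Ee^{-\eta Z}\ge\sum_{k\le n/2}\delta^k\Pr(\tau=k)A_k$. With (10), this gives, for large $n$,
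$$\kappa_n\ge(R-\delta^{n/2})\,\bar\phi^{-\eta}\Big(\inf_{j\ge n/2}\kappa_j^{1/\eta}+1-\bar\phi\Big)^\eta .$$
If $\kappa:=\liminf\kappa_n$ were finite, we would get $\kappa\ge(\kappa^{1/\eta}+1-\bar\phi)^\eta>\kappa$. Hence $\kappa_n\to\infty$.

Absent earlier entry, the log-odds $z_t$ at date $t$ are $\log\pi_0$ plus $t$ signal increments, and this sum satisfies $\mathbb E_Le^{-\eta z_t}=\delta^{-t}\pi_0^{-\eta}$. A fight only raises the log-odds. So the first entry occurs at $t$ with probability at most $\delta^{-t}\pi_0^{-\eta}/\kappa_{T-t-1}$, which tends to $0$.

**Part 2: Proof of (b).** Call date $t$ *early* if $v(\delta+\dots+\delta^{T-t-1})>x$. At all other dates let the normal type acquiesce, which is optimal. After any acquiescence, entrants enter and he acquiesces.

At the finitely many early histories without acquiescence, restrict $q(h)$ to $[\underline q_t,\bar q_t]$. Here $\underline q_t>0$, $\bar q_0=1$, and $\bar q_t<\bar\phi$ for $t\ge1$. Entrants after date $0$ use the cutoffs (9), and the first entrant chooses a best reply. Let $\mathcal W(h;q)$ be the expected discounted monopoly profit between a fight at $h$ and the next entry. Given the date-$0$ outcome, every conditioning event has positive probability. Since $\ell$ is atomless, $\mathcal W$ is continuous in the vector $q$.

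Choose the $\bar q_t$, $t\ge1$, backward in time. As $q(h)\uparrow\bar\phi$, the cutoff at $h$ tends to $-\infty$, and so does the upper bound on the log-odds after a fight. The next cutoff is bounded below, so the next entrant enters with probability tending to one. We can therefore ensure that $\mathcal W(h;q)<x$ whenever $q(h)=\bar q_t$.

Then choose the $\underline q_t$ forward in time. Given the earlier bounds, the conditional laws of the log-odds just before a fight at $h$ form a tight family. As $q(h)\downarrow0$, a fight therefore deters all future entry with probability tending to one. Since $t$ is early, we can ensure that $\mathcal W(h;q)>x$ whenever $q(h)=\underline q_t$.

By Brouwer's theorem, the map that projects each $q(h)+\mathcal W(h;q)-x$ onto its interval has a fixed point. There $\mathcal W=x$ at every early history, except that $q=1$ and $\mathcal W\ge x$ is possible at date $0$. The value conditional on entry is then zero at every $t\ge1$, so $\mathcal W$ is the true continuation value. This is a regular equilibrium.

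**Part 3: A comparison function for (c).** Suppose Assumption 4 holds and $R<e^{-\eta\Delta}$. Fix $\Delta'>\Delta$ with $R<e^{-\eta\Delta'}$. The moment used in Part 1 can be dominated by a remote tail of the incumbent's beliefs, so we need a bounded substitute for $e^{-\eta z}$.

**Lemma A.1.** *There is $r\in(R,e^{-\eta\Delta'}]$, which can be taken arbitrarily close to $e^{-\eta\Delta'}$, and a bounded, positive, nonincreasing function $\psi$ such that:*

1. *$\delta\,\mathbb E\psi(z+\ell+\Delta')\ge r\psi(z)$ for all $z$.*
2. *$\delta\,\mathbb E\psi(z+\ell)\ge\psi(z)$ for all $z\ge0$.*
3. *If $Y=Y_0+\ell$, where $Y_0,\ell,\ell'$ are independent and $\ell'$ is a copy of $\ell$, then for all $c\ge0$,*
$$\mathbb E[\psi(Y+\ell')\mid Y>c]\le\mathbb E[\psi(Y)\mid Y<c].$$

*Properties 1 and 2 require only Assumption 4(i).*

*Proof.* By Assumption 4(i), $f(\xi):=\delta M(\xi)e^{-\xi\Delta'}$ is decreasing near $\eta$. Choose $\eta<\eta_1<\eta_2$ close to $\eta$ such that $r:=f(\eta_1)>R$ and $f(\eta_2)\le r$. Write $M_1:=M(\eta_1)>1/\delta$. For small $\epsilon>0$, define
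$$G(z):=e^{-\eta_1z}-\epsilon e^{-\eta_2z},\qquad\psi(z):=\sup_{y\ge z}G(y).$$
Then $\psi$ is bounded, positive, and nonincreasing. Also $\psi\ge G$, and $\psi(z)\uparrow e^{-\eta_1z}$ as $\epsilon\downarrow0$.

For $y\ge z$ we have $\delta\mathbb E\psi(z+\ell+\Delta')\ge\delta\mathbb EG(y+\ell+\Delta')\ge rG(y)$. This proves property 1. For $z\ge0$ we have $\delta\mathbb EG(z+\ell)\ge\delta(M_1-\epsilon M(\eta_2))e^{-\eta_1z}\ge\psi(z)$ if $\epsilon$ is small. This proves property 2.

For property 3, put $\tilde\psi(z):=e^{-\eta_1}\psi(z-1)$, which also increases to $e^{-\eta_1z}$. We first arrange that
$$\mathbb E[\tilde\psi(\ell)\mid\ell<y]\ge M_1\mathbb E[e^{-\eta_1\ell}\mid\ell>y]\qquad\text{for all }y.\tag{11}$$
Fix $y_0$ with $e^{\eta y_0}>M(\eta)^2$. On $[-y_0,y_0]$, (11) follows from Assumption 4(ii) by taking $\eta_1$ close to $\eta$ and then $\epsilon$ small, using continuity and Dini's theorem. The same choices ensure $\tilde\psi(-y_0)>M_1^2$ and $\mathbb E\tilde\psi(\ell)>1$. For $y\le-y_0$, the left side of (11) exceeds $M_1^2$ and the right side does not. For $y\ge y_0$, the left side exceeds $1$ and the right side is at most $M_1e^{-\eta_1y_0}<1$.

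Next we show that, for all $z$ and $y$,
$$\mathbb E[\psi(z+\ell)\mid\ell<y]\ge M_1\mathbb E\big[e^{-\eta_1(z+\ell)^+}\mid\ell>y\big].\tag{12}$$
For $s\ge0$ we have $G(z+s)\ge e^{-\eta_1s}G(z)$, and $\psi$ inherits this inequality. So for $z\ge-1$ we have $\psi(z+\ell)\ge e^{-\eta_1z}\tilde\psi(\ell)$, and (12) follows from (11). For $z<-1$, the right side is at most $M_1$. The left side is at least $\mathbb E\psi(\ell-1)$, which exceeds $M_1$ for small $\epsilon$.

Finally, choose $y$ with $\Pr(\ell<y)=\Pr(Y<c)$. Among events of this probability, $\{Y<c\}$ maximizes the conditional mean of any nonincreasing function of $Y$, and its complement minimizes it among complements. Integrating (12) over $z=Y_0$ therefore gives
$$\begin{aligned}\mathbb E[\psi(Y)\mid Y<c]&\ge\mathbb E[\psi(Y)\mid\ell<y]\ge M_1\mathbb E[e^{-\eta_1Y^+}\mid\ell>y]\\&\ge M_1\mathbb E[e^{-\eta_1Y^+}\mid Y>c]\ge\mathbb E[\psi(Y+\ell')\mid Y>c].\end{aligned}$$
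The last step uses $c\ge0$ and $\psi(z)\le e^{-\eta_1z}$. ∎

**Part 4: Proof of (c).** Choose $\nu\in(0,1)$ with $Re^{\nu\Delta'}<r$. Rescale $\psi$ so that $\psi(0)=2$, and put
$$\Xi(z):=\psi(z)-e^{\nu z}.$$
This function is decreasing, and $\Xi(0)=1$. Let $\hat z$ be the cutoff (9) for $q=e^{-\Delta'}$. Choose $z_*$ so negative that
$$(R+\zeta)e^{\nu\Delta'}<r,\qquad\text{where }\zeta:=e^{\nu(z_*-\hat z)}\sup\psi .$$
None of these constants depends on $T$ or $\phi_0$.

Fix a regular equilibrium. Call a node *low* if $q>0$ and $\mathbb E\,\Xi(Z-z_*)\ge1$. We claim that no node is low. Suppose otherwise, and take a low node with the fewest periods remaining. By (10), $n\ge1$. By regularity and full support, it has a child for every $k\le n$.

Let $\sigma$ be the first $k$ with $z^\dagger_k>\hat z$. It exists because $q_n=0$. Since the node is low, $\mathbb Ee^{\nu(Z-z_*)}\le\sup\psi$. Since $\mathbb Ee^{\nu\ell}\le1$, Markov's inequality gives $\Pr(\tau>\sigma)\le\Pr(Z_\sigma>\hat z)\le\zeta$. Put $\tau':=\min\{\tau,\sigma\}$ and $R':=\mathbb E\delta^{\tau'}$. By (10), $R'\le R+\zeta$, and so
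$$R'e^{\nu\Delta'}<r.\tag{13}$$
Because $r<\bar\phi^{\,\eta}<\delta$, this implies $\sigma\ge2$.

Put $Y_k:=Z_k+\Delta'-z_*$. For $1\le k<\sigma$ we have $q_k\ge e^{-\Delta'}$, and the $k$-th child is not low. Hence
$$\mathbb E[\Xi(Y_k)\mid\tau=k]<1\qquad(1\le k<\sigma).\tag{14}$$
Since $\Xi\ge1$ on $(-\infty,0]$, (14) forces $z_k^\dagger+\Delta'-z_*>0$. So $Y_k>0$ on $\{\tau>k\}$.

Define weights $p_k:=\delta^k\Pr(\tau=k)$ for $1\le k<\sigma-1$, and
$$p_{\sigma-1}:=\delta^{\sigma-1}\Pr(\tau=\sigma-1)+\delta^\sigma\Pr(\tau\ge\sigma).$$
They sum to $R'$. Apply property 3 of Lemma A.1 conditional on $\tau\ge\sigma-1$, then property 2 on each event $\{\tau>k\}$, and then property 1. This gives
$$\sum_{k<\sigma}p_k\,\mathbb E[\psi(Y_k)\mid\tau=k]\ \ge\ \mathbb E[\delta^{\tau'}\psi(Y_{\tau'})]\ \ge\ \delta\,\mathbb E\psi(Y_1)\ \ge\ r\,\mathbb E\psi(Z-z_*).\tag{15}$$

For the other term of $\Xi$, use the martingale $N_k:=e^{\nu Y_k}/(\mathbb Ee^{\nu\ell})^k\ge e^{\nu Y_k}$. Since $Y_{\sigma-1}$ is larger on $\{\tau\ge\sigma\}$ than on $\{\tau=\sigma-1\}$,
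$$\sum_{k<\sigma}p_k\,\mathbb E[e^{\nu Y_k}\mid\tau=k]\le\sum_{k<\sigma}\delta^k\mathbb E[N_k;\tau=k]+\delta^\sigma\mathbb E[N_{\sigma-1};\tau\ge\sigma]=\mathbb E[\delta^{\tau'}N_\sigma].$$
By the inequality of Harris (1960), a nonincreasing and a nondecreasing function of independent random variables have nonpositive covariance. Here $\delta^{\tau'}$ is nonincreasing and $N_\sigma$ is nondecreasing in $(Z,\ell_1,\dots,\ell_\sigma)$. With (13), we get
$$\sum_{k<\sigma}p_k\,\mathbb E[e^{\nu Y_k}\mid\tau=k]\le R'e^{\nu\Delta'}\,\mathbb Ee^{\nu(Z-z_*)}\le r\,\mathbb Ee^{\nu(Z-z_*)}.\tag{16}$$
Subtracting (16) from (15) and using (14) gives $R'>r\,\mathbb E\,\Xi(Z-z_*)\ge r$. This contradicts (13), so no node is low.

Now let $\log\pi_0\le\min\{\hat z,\,z_*-\Delta'\}$. If the first entrant were willing to stay out, the normal type would fight her with probability at least $e^{-\Delta'}$. The node after that fight would have $Z\le z_*$, and so it would be low. Hence she enters for sure, and the incumbent's payoff is $0$.

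Finally, suppose only Assumption 4(i) holds and $x>x^*+v\bar\phi^{\,\eta}$, which means $R<\delta e^{-\eta\Delta}$. Choose $\Delta'$ and $r$ so that $R<\delta r$. Property 3 was used only in (15). Put $\tau'':=\min\{\tau,\sigma-1\}$. Since $\psi$ is nonincreasing and $p_{\sigma-1}\ge\delta^\sigma\Pr(\tau\ge\sigma-1)$, the left side of (15) is at least
$$\delta\,\mathbb E[\delta^{\tau''}\psi(Y_{\tau''})]\ge\delta r\,\mathbb E\psi(Z-z_*).$$
The argument of this part then applies with $\delta r$ in place of $r$. ∎

### Proof of Corollary 3.1

Let $z_t:=\Delta+\ell_1+\dots+\ell_t$. Optional stopping for the nonnegative martingale $\delta^te^{-\eta z_t}$ gives $\mathbb E_L[\delta^{\hat\tau}e^{-\eta z_{\hat\tau}}]\le\bar\phi^{\,\eta}$. Since $z_{\hat\tau}<0$ almost surely, $\mathbb E_L\delta^{\hat\tau}<\bar\phi^{\,\eta}$. Thus $\bar x>x^*$.

For $\xi>0$, $M(\xi)=\mathbb E_H[(f_L/f_H)^{1+\xi}]$ weakly falls under garbling, by Jensen's inequality. So garbling weakly raises $\eta$, and with it $x^*$. ∎

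### Proof of Corollary 3.2

The function $M$ is analytic near $0$, with $M(0)=1$ and $M'(0)=D_{KL}>0$. So $\eta$ exists for $\delta$ close to $1$ and tends to $0$. Both $(1-\delta)/\eta$ and $M'(\eta)/M(\eta)$ tend to $D_{KL}$. This gives Assumption 4(i) and the limit of $x^*$.

Assumption 4(ii) says that
$$\tfrac1\eta\log\mathbb E_L[e^{-\eta\ell}\mid\ell<y]-\tfrac1\eta\log\mathbb E_L[e^{-\eta\ell}\mid\ell>y]>\tfrac1\eta\log M(\eta).$$
The right side tends to $D_{KL}$. The first term on the left is at least $\max\{-y,0\}$, and the subtracted term is at most $\min\{-y,\frac1\eta\log M(\eta)\}$. So for small $\eta$ the inequality holds whenever $|y|\ge2D_{KL}+1$. On the remaining compact interval, the left side converges uniformly to the difference in (3).

For existence, let $E_1,E_2$ be independent standard exponential variables and $p>0$. Under $L$, let the signal be $\ell=E_1/(p+1)-E_2/p$. Then $\mathbb E_Le^\ell=1$, so $f_H(s):=e^sf_L(s)$ is a density. We have $D_{KL}=1/(p(p+1))$, which takes every positive value, and $M$ is finite on $[0,p)$.

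For $y\le0$, $\mathbb E_L[\ell\mid\ell<y]=y-1/p$. For $y\ge0$, $\mathbb E_L[\ell\mid\ell>y]\ge1/(p+1)$ and $\mathbb E_L[\ell\mid\ell<y]\le-D_{KL}$. In both cases the difference in (3) is at least $1/p>D_{KL}$.

Given $D>C_0$, take such a signal with $C_0<D_{KL}<\min\{D,\Delta\}$. It is $(D,\eta_0)$-bounded for some $\eta_0$, and $x>v(\Delta/D_{KL}-1)$. For all $\delta$ close to $1$, Proposition 3.3 then gives equilibria with immediate entry at small priors, for every $T$. ∎
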